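\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2cm,right=2cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{esint}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vt_B}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\D}{{\rm d}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}
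\newcommand{\mT}{\mathcal{T}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\osc}{{\rm osc}\,}
\newcommand{\ep}{\varepsilon}

\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip,
innerrightmargin=10pt,innerleftmargin=10pt}

\begin{document}

\title{The optimal maximum principle for the Oberbeck--Boussinesq system with non--local boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Oberbeck--Boussinesq system with the boundary condition $\Theta=\vtB-\alpha\fint_\Omega\Theta$. Uniform bounds on the temperature were known for $\alpha<1$. We prove a maximum principle and Levinson dissipativity for all $\alpha>0$, and we show that the constant in the maximum principle is optimal. We also find the smallest closed set that attracts the temperature for every incompressible velocity field.
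\end{abstract}

{\bf Keywords:} Oberbeck--Boussinesq system, non--local boundary conditions, maximum principle, long--time behaviour, optimal constants

\section{Introduction}
\label{i}

Thermal convection in a nearly incompressible fluid is commonly described by the \emph{Oberbeck--Boussinesq (OB) system}. Bella, Feireisl, and Oschmann \cite{BFO} derived it from the Navier--Stokes--Fourier system with prescribed wall temperature, and found that the limit boundary condition is non--local. In the normalization of Feireisl, Rocca, and Schimperna \cite{FRS}, the velocity $\vu$ and the temperature deviation $\Theta$ satisfy
\begin{align}
\partial_t\vu+\Div(\vu\otimes\vu)+\Grad\Pi&=\mu\Del\vu-\Theta\Grad G,\quad \Div\vu=0, \label{i1}\\
\partial_t\Theta+\Div(\Theta\vu)&=\kappa\Del\Theta \label{i2}
\end{align}
in a bounded domain $\Omega\subset R^d$, $d=2,3$, together with
\begin{equation}\label{i3}
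\vu|_{\partial\Omega}=0,\qquad \Theta|_{\partial\Omega}=\vtB-\alpha\fint_\Omega\Theta\dx .
\end{equation}
Here $\mu,\kappa,\alpha>0$, and
\[
\gamma=1+\alpha
\]
is the ratio $c_p/c_v$ of the specific heats. This ratio is less than $2$ for dilute gases. It becomes arbitrarily large near the liquid--vapour critical point, where the non--local term accounts for the piston effect, see Onuki, Hao, and Ferrell \cite{OHF}.

For $\alpha=0$, the long--time theory of Foias, Manley, and Temam \cite{FMT} rests on the maximum principle. Parabolic equations with integral boundary conditions were studied by Day \cite{Day}, Friedman \cite{Fri}, and Kawohl \cite{Kaw}, for kernels of mass at most one. Abbatiello and Feireisl \cite{AF} constructed weak solutions of \eqref{i1}--\eqref{i3} for all $\alpha>0$, with bounds depending on the length of the time interval. The first estimate uniform in time,
\begin{equation}\label{i4}
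|\Theta|\le\|\Theta_0\|_{L^\infty(\Omega)}+\frac{2}{1-\alpha^2}\max_{\partial\Omega}|\vtB|,\qquad 0<\alpha<1,
\end{equation}
is \cite[Theorem 3.1]{FRS}, where it is used to prove Levinson dissipativity. In their work on a rotating version of the system, Feireisl, Gwiazda, and \'Swierczewska--Gwiazda \cite[Section 3.1]{FGS} obtained
\begin{equation}\label{i5}
|\Theta|\le\max\Big\{\|\Theta_0\|_{L^\infty(\Omega)};\ \frac{1}{1-\alpha}\max_{\partial\Omega}|\vtB|\Big\},\qquad 0<\alpha<1.
\end{equation}
The restriction $\alpha<1$ is kept also by Feireisl and Petcu \cite{FP}. Both estimates blow up as $\alpha\to1$.

We remove the restriction and determine the best constant. Specifically, we establish the following for any $\alpha>0$:
\begin{itemize}
\item {\bf Maximum principle.} If $\Theta_0$ satisfies the boundary condition, as assumed in \cite{FRS}, then
\begin{equation}\label{i6}
\inf_\Omega\Theta_0-C_\alpha\,\osc\vtB\le\Theta\le\sup_\Omega\Theta_0+C_\alpha\,\osc\vtB,\qquad C_\alpha=\frac12\Big(\gamma-\frac1\gamma\Big),
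\end{equation}
where $\osc\vtB=\max_{\partial\Omega}\vtB-\min_{\partial\Omega}\vtB$.
\item {\bf Dissipativity.} The temperature approaches an explicit bounded invariant set $\mK\subset L^\infty(\Omega)$, exponentially fast in the $L^\infty$--norm and uniformly in $\vu$.
\item {\bf Minimality of $\mK$.} There is a smooth solenoidal field $\vu$ for which the $\omega$--limit set of any solution of \eqref{i2}, \eqref{i3} is the whole of $\mK$.
\item {\bf Optimality of $C_\alpha$.} The constant in \eqref{i6} cannot be lowered even for solutions of the coupled system \eqref{i1}--\eqref{i3}, both for $d=2$ and for $d=3$.
\end{itemize}

The proofs of \eqref{i4}, \eqref{i5} estimate the mean of $\Theta$ by its extreme values, and such a loop closes only if $\alpha<1$. We control instead the heat content of all measurable subsets of $\Omega$ at once. If a set carries the largest admissible amount of heat, a lower bound on its complement forces the mean up. The boundary is then too cold to heat the set any further. Comparing integrals over sets of given measure is a classical device in symmetrization, see Bandle \cite{Ban}. The point here is the choice of a barrier adapted to \eqref{i3}.

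The paper is structured as follows. Section \ref{w} fixes the weak formulation and recalls the basic identities. The maximum principle is proved in Section \ref{U}, and dissipativity in Section \ref{B}. Section \ref{M} shows that $\mK$ is minimal. Optimality of $C_\alpha$ for the coupled system is the subject of Section \ref{O}.

\section{Preliminary material, weak formulation}
\label{w}

Throughout the text, $\Omega$ is a bounded connected Lipschitz domain, and
\[
\alpha>0,\quad G\in W^{1,\infty}(\Omega),\quad \vtB\in C(\Ov\Omega)\cap W^{1,2}(\Omega),\quad \Theta_0\in L^\infty(\Omega).
\]
The extension of $\vtB$ inside $\Omega$ is arbitrary. We write
\[
\av{Z}=\fint_\Omega Z\dx,\quad \nu(A)=\frac{|A|}{|\Omega|},\quad \|Z\|_p=\av{|Z|^p}^{1/p},\quad m(t)=\av{\Theta(t)},
\]
\[
\vt^+=\max_{\partial\Omega}\vtB,\quad \vt^-=\min_{\partial\Omega}\vtB,\quad \beta=\max_{\partial\Omega}|\vtB|,\quad M=\frac{\vt^+-\vt^-}{2},\quad \Theta_*=\frac{\vt^++\vt^-}{2\gamma}.
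\]
Suprema and infima of measurable functions are essential ones. As in \cite{AF}, \cite{FRS}, we use the self--adjoint operator $\Lambda$ and the associated Hilbert norm,
\[
\Lambda Z=Z-\frac\alpha\gamma\av{Z},\quad \Lambda^{-1}Z=Z+\alpha\av{Z},\quad \|Z\|_E^2=\av{Z\Lambda^{-1}Z}=\|Z\|_2^2+\alpha\av{Z}^2 .
\]

Let $L^2_\sigma$ be the $L^2$--closure of the smooth solenoidal fields with compact support in $\Omega$. A \emph{drift} is a field $\vu\in L^2_{\rm loc}([0,\infty);L^2_\sigma)$. A \emph{temperature with drift $\vu$} is a function
\[
\Theta\in L^\infty_{\rm loc}([0,\infty)\times\Ov\Omega),\qquad \Lambda^{-1}\Theta-\vtB\in L^2_{\rm loc}([0,\infty);W^{1,2}_0(\Omega)),
\]
such that $\Theta(0)=\Theta_0$ and
\begin{equation}\label{w1}
\Big[\av{\Theta\varphi}\Big]_{t=0}^{t=\tau}=\int_0^\tau\av{\Theta\partial_t\varphi+\Theta\vu\cdot\Grad\varphi-\kappa\Grad\Theta\cdot\Grad\varphi}\dt
\end{equation}
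for any $\tau>0$ and $\varphi\in C^1_c([0,\infty)\times\Omega)$.

A \emph{weak solution of the OB system} is a pair $(\vu,\Theta)$ with the following properties. The velocity
\[
\vu\in C_{\rm weak}([0,\infty);L^2_\sigma)\cap L^2_{\rm loc}([0,\infty);W^{1,2}_0(\Omega;R^d))
\]
satisfies \eqref{i1} against solenoidal test functions, $\Theta$ is a temperature with drift $\vu$, and
\begin{equation}\label{w2}
\Big[\frac\psi2\|\vu\|_2^2\Big]_{t=0}^{t=\tau}+\int_0^\tau\Big(\mu\psi\|\Grad\vu\|_2^2-\frac{\psi'}{2}\|\vu\|_2^2\Big)\dt\le-\int_0^\tau\psi\av{\Theta\Grad G\cdot\vu}\dt
\end{equation}
for any $\tau>0$ and $0\le\psi\in C^1[0,\tau]$. This is the concept used in \cite{FRS}.

We call $\Theta_0$ \emph{compatible} if it belongs to $C(\Ov\Omega)$ or to $W^{1,1}(\Omega)$, and $\Lambda^{-1}\Theta_0=\vtB$ on $\partial\Omega$. Weak solutions exist for any $\vu_0\in L^2_\sigma$ and any continuous compatible $\Theta_0$, see \cite[Theorem 2.3]{AF}.

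\subsection{Energy balance for the temperature}

Let $\zeta$ be bounded, with $\Grad\zeta\in L^\infty_tL^2_x$, $\partial_t\zeta$ bounded, and $\zeta=\vtB$ on $\partial\Omega$. Set $\mT=\Lambda^{-1}\Theta-\zeta$. Then $\mT\in L^2_tW^{1,2}_0$ and $\partial_t\Lambda\mT\in L^2_tW^{-1,2}$. The Lions--Magenes lemma, applied with the scalar product $\av{Y\Lambda Z}$ in the pivot space, gives $\Theta\in C([0,\infty);L^2(\Omega))$ and
\begin{equation}\label{w3}
\frac12\frac{\D}{\D t}\|\Theta-\Lambda\zeta\|_E^2+\kappa\|\Grad\mT\|_2^2=-\av{\mT\,(\vu\cdot\Grad\zeta+\Lambda\partial_t\zeta)}-\kappa\av{\Grad\zeta\cdot\Grad\mT},
\end{equation}
cf. \cite[Section 2.1]{FRS}. In particular, $m$ is continuous. Taking $\zeta=\vtB$ and integrating the convective term by parts, we get
\begin{equation}\label{w4}
\frac{\D}{\D t}\|\Theta-\Lambda\vtB\|_E^2+\kappa\|\Grad(\Theta-\vtB)\|_2^2\le2\kappa\|\Grad\vtB\|_2^2+\frac2\kappa\|\vtB\|_\infty^2\|\vu\|_2^2 .
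\end{equation}
If $\vtB=0$, the choice $\zeta=0$ yields
\begin{equation}\label{w5}
\frac12\frac{\D}{\D t}\|\Theta\|_E^2+\kappa\|\Grad\Theta\|_2^2=0,\qquad \|\Theta(t)\|_E\le e^{-\kappa\lambda t}\|\Theta_0\|_E,
\end{equation}
where $\lambda=\inf\{\|\Grad Z\|_2^2\ |\ Z\in W^{1,2}_0(\Omega),\ \av{Z\Lambda Z}=1\}$. Note that $\lambda\ge\lambda_1$, the first eigenvalue of the Dirichlet Laplacian.

\subsection{Renormalization, solvability}

\begin{Lemma}\label{Lw}
Let $\Theta$ be a temperature with drift $\vu$, and let $F\in C^2(R)$ be convex.
\begin{enumerate}[(i)]
\item Suppose $F=0$ on $(-\infty,k]$, and $\vt^+-\alpha m\le k$ on $[t_1,t_2]$. Then
\[
\frac{\D}{\D t}\av{F(\Theta)}+\kappa\av{F''(\Theta)|\Grad\Theta|^2}=0\quad\mbox{in }(t_1,t_2).
\]
In particular, $\av{([\Theta-k]^+)^p}$ is non--increasing on $[t_1,t_2]$ for any $p\ge1$.
\item Suppose $\vtB=0$. Then $\av{F(\Theta)}+\alpha^{-1}F(-\alpha m)$ is non--increasing. In particular, if $\Theta_0\le h$ and $-\alpha m(0)\le h$, then $\Theta\le h$.
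\end{enumerate}
\end{Lemma}

\begin{proof}
As $\Theta$ is bounded, we may assume that $F''$ has compact support. We mollify \eqref{i2} in time. The mollified function $\Theta_\delta$ has the trace $\vtB-\alpha m_\delta$. Hence $F'(\Theta_\delta)$ in case (i), and $F'(\Theta_\delta)-F'(-\alpha m_\delta)$ in case (ii), belong to $W^{1,2}_0(\Omega)$ and may be used as test functions.

The term with $\partial_t\Theta_\delta$ gives exactly the derivative of the quantity in question, evaluated at $\Theta_\delta$. In the remaining terms we let $\delta\to0$, using $\vu\Theta\in L^2_{t,x}$ and $\Grad F'(\Theta_\delta)\to\Grad F'(\Theta)$ in $L^2_{t,x}$. The convective term becomes $\av{\vu\cdot\Grad H(\Theta)}=0$, where $H'(s)=sF''(s)$.

The last assertion in (i) follows by approximation. The last assertion in (ii) follows by taking $F(s)=([s-h]^+)^3$.
\end{proof}

Applying (i) to $\pm\Theta$, we obtain the classical maximum principle,
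\begin{equation}\label{w6}
\|\Theta(t)\|_\infty\le\max\Big\{\|\Theta_0\|_\infty;\ \beta+\alpha\max_{[0,t]}|m|\Big\}.
\end{equation}

\begin{Proposition}\label{Pw}
For any drift $\vu$ and any $\Theta_0\in L^\infty(\Omega)$, there is a unique temperature with drift $\vu$.
\end{Proposition}

\begin{proof}
Uniqueness follows from \eqref{w5}. If $\vu$ is bounded, the Galerkin method gives a solution in $C_tL^2_x\cap L^2_tW^{1,2}_x$ satisfying \eqref{w4}, see \cite[Section 2.2]{AF}. For bounded $\vu$ and compactly supported $F''$, the proof of Lemma \ref{Lw}(i) does not use boundedness of $\Theta$. Thus \eqref{w6} holds and $\Theta$ is bounded.

A general drift is approximated in $L^2_{t,x}$ by bounded ones. The estimates \eqref{w4}, \eqref{w6} are uniform, and a weak limit of the corresponding solutions satisfies \eqref{w1}.
\end{proof}

For a fixed drift, the temperature therefore depends linearly on $(\Theta_0,\vtB)$. A constant $c$ is a solution with the boundary datum $\gamma c$.

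\section{Uniform bounds on the temperature}
\label{U}

We introduce the function $\Psi$ and the norm $\tn{\cdot}$,
\begin{equation}\label{U1}
\Psi(a)=a+\alpha a(1-a),\qquad \tn{Z}=\sup_{A\subset\Omega,\ |A|>0}\frac{|\av{Z1_A}|}{\Psi(\nu(A))}.
\end{equation}
Since $a\le\Psi(a)\le\gamma a$ on $[0,1]$ and $\Psi(1)=1$, we have
\begin{equation}\label{U2}
\gamma^{-1}\|Z\|_\infty\le\tn{Z}\le\|Z\|_\infty,\qquad|\av{Z}|\le\tn{Z}.
\end{equation}
In this norm, the maximum principle takes its classical form.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Maximum principle}]\label{UT1}
Let $\alpha>0$, and let $\Theta$ be a temperature with an arbitrary drift. Then
\[
\tn{\Theta(t)}\le\max\Big\{\tn{\Theta_0};\ \max_{\partial\Omega}|\vtB|\Big\}\quad\mbox{for all }t\ge0.
\]
\end{Theorem}
\end{mdframed}

\begin{proof}
Fix $T>0$ and set $N=\sup_{[0,T]}\tn{\Theta(t)}<\infty$. Arguing by contradiction, we suppose $N>\max\{\tn{\Theta_0};\beta\}$.

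\medskip
{\bf Step 1.} By \eqref{w6} and \eqref{U2},
\[
\sup_{[0,T]}\|\Theta(t)\|_\infty\le\max\{\gamma\tn{\Theta_0};\ \beta+\alpha N\}<\gamma N.
\]
Consider $I(t,a)=\max_{\nu(A)=a}|\av{\Theta(t)1_A}|$. The maximum is attained, by the bathtub principle, and $I$ is continuous on $[0,T]\times[0,1]$. As $\Psi(a)/a\to\gamma$ for $a\to0$, there are $a_0>0$ and $N'<N$ such that $I(t,a)\le N'\Psi(a)$ whenever $a\le a_0$.

Consequently, the set of $(t,a)\in[0,T]\times[a_0,1]$ with $I(t,a)=N\Psi(a)$ is non--empty and compact. Choose a point $(t_0,a)$ of this set with the least $t_0$. Then $t_0>0$, and
\begin{equation}\label{U3}
\tn{\Theta(t)}<N\quad\mbox{for }t<t_0 .
\end{equation}
Changing the signs of $\Theta$ and $\vtB$ if necessary, we find a set $A$ with
\[
\nu(A)=a>0,\qquad \av{\Theta(t_0)1_A}=N\Psi(a).
\]

{\bf Step 2.} The bound on the complement of $A$ gives
\[
m(t_0)\ge N\Psi(a)-N\Psi(1-a)=N(2a-1).
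\]
Therefore
\[
\vt^+-\alpha m(t_0)\le\beta+\alpha N(1-2a)<N+\alpha N(1-2a)=N\Psi'(a)\equiv k .
\]
By continuity of $m$, we have $\vt^+-\alpha m\le k$ on some interval $[t_1,t_0]$, $0\le t_1<t_0$.

\medskip
{\bf Step 3.} Let $A_1=\{\Theta(t_1)>k\}$, $a_1=\nu(A_1)$. Lemma \ref{Lw}(i) yields
\[
N\Psi(a)-ka\le\av{[\Theta(t_0)-k]^+}\le\av{[\Theta(t_1)-k]^+}\le\tn{\Theta(t_1)}\Psi(a_1)-ka_1 .
\]
Since $\Psi(a_1)=\Psi(a)+\Psi'(a)(a_1-a)-\alpha(a_1-a)^2$, this inequality reads
\[
\alpha N(a_1-a)^2+\big(N-\tn{\Theta(t_1)}\big)\Psi(a_1)\le0 .
\]
In view of \eqref{U3}, it forces $a=a_1=0$, a contradiction.
\end{proof}

The function $\Theta-\Theta_*$ has the boundary datum $\vtB-\gamma\Theta_*$, which ranges in $[-M,M]$. Hence the convex set
\begin{equation}\label{U4}
\mK=\Big\{Z\in L^\infty(\Omega)\ \Big|\ \big|\av{(Z-\Theta_*)1_A}\big|\le M\Psi(\nu(A))\ \mbox{for all measurable }A\subset\Omega\Big\}
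\end{equation}
is \emph{positively invariant} for any drift. It is closed in $L^2(\Omega)$, and its elements satisfy
\begin{equation}\label{U5}
\|Z-\Theta_*\|_\infty\le\gamma M,\qquad|\av{Z}-\Theta_*|\le M .
\end{equation}

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Uniform bounds on the temperature}]\label{UT2}
Let $\alpha>0$, and let $\Theta$ be a temperature with an arbitrary drift, in particular the temperature of a weak solution of the OB system. Then, for all $t\ge0$,
\begin{equation}\label{U6}
|m(t)|\le\max\{\|\Theta_0\|_\infty;\beta\},\qquad
\|\Theta(t)\|_\infty\le\max\big\{\|\Theta_0\|_\infty;\ \beta+\alpha\|\Theta_0\|_\infty;\ \gamma\beta\big\}.
\end{equation}
If $\Theta_0$ is compatible, then
\begin{equation}\label{U7}
\inf_\Omega\Theta_0-C_\alpha\,\osc\vtB\le\Theta(t)\le\sup_\Omega\Theta_0+C_\alpha\,\osc\vtB,\qquad C_\alpha=\frac{\alpha(2+\alpha)}{2(1+\alpha)} .
\end{equation}
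\end{Theorem}
\end{mdframed}

\begin{proof}
The bounds \eqref{U6} follow from Theorem \ref{UT1}, \eqref{U2}, and \eqref{w6}.

To prove \eqref{U7}, we write $\Theta=\Theta^1+\Theta^2$. Here $\Theta^1$ has the boundary datum $\vtB$ and the initial value $\vt^+/\gamma=\Theta_*+M/\gamma\in\mK$, while $\Theta^2$ has zero boundary datum. By invariance of $\mK$ and \eqref{U5},
\[
\Theta^1\le\Theta_*+\gamma M=\frac{\vt^+}{\gamma}+\Big(\gamma-\frac1\gamma\Big)M=\frac{\vt^+}{\gamma}+C_\alpha\,\osc\vtB .
\]
Let $h=\sup\Theta_0$. Compatibility gives $\vt^+-\alpha m(0)\le h$; whence
\[
\Theta^2(0)\le h-\frac{\vt^+}{\gamma},\qquad-\alpha\av{\Theta^2(0)}=-\alpha m(0)+\frac{\alpha\vt^+}{\gamma}\le h-\frac{\vt^+}{\gamma}.
\]
By Lemma \ref{Lw}(ii), $\Theta^2\le h-\vt^+/\gamma$. Adding the two estimates, we obtain the upper bound. The lower bound follows by a change of sign.
\end{proof}

\begin{Remark}
The estimates are stronger than the known ones also for $0<\alpha<1$. Relation \eqref{U7} implies $|\Theta|\le\|\Theta_0\|_\infty+2C_\alpha\beta$ with $2C_\alpha<3/2$, while the constant in \eqref{i4} exceeds $2$. The bound \eqref{U6} never exceeds \eqref{i5}, and it is strictly smaller if $\|\Theta_0\|_\infty<\beta/(1-\alpha)$.
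\end{Remark}

\section{Levinson dissipativity}
\label{B}

We now show that $\mK$ attracts all temperatures, at a rate that does not depend on the velocity.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Levinson dissipativity}]\label{TB1}
Let $\alpha>0$. There is $c=c(\alpha,\kappa,\Omega)$ such that any temperature, with an arbitrary drift, satisfies
\begin{equation}\label{B1}
{\rm dist}_{L^\infty(\Omega)}\big(\Theta(t),\mK\big)\le c\,e^{-\kappa\lambda t}\|\Theta_0-\Theta_*\|_2\quad\mbox{for }t\ge1 .
\end{equation}
Any weak solution of the OB system satisfies
\begin{equation}\label{B2}
\limsup_{t\to\infty}\|\Theta(t)-\Theta_*\|_\infty\le\gamma M,\qquad
\limsup_{t\to\infty}\|\vu(t)\|_2\le\frac{\gamma M\|\Grad G\|_2}{\mu\lambda_1}\equiv\mathcal{E}_\infty,
\end{equation}
uniformly for initial data $(\vu_0,\Theta_0)$ in bounded subsets of $L^2\times L^2$.
\end{Theorem}
\end{mdframed}

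\begin{proof}
{\bf Step 1.} We write $\Theta=\Theta^1+\Theta^2$, where $\Theta^1(0)=\Theta_*$ and $\Theta^2$ has zero boundary datum. Then $\Theta^1(t)\in\mK$, and \eqref{w5} gives
\begin{equation}\label{B3}
\|\Theta^2(t)\|_2\le\sqrt\gamma\,e^{-\kappa\lambda t}\|\Theta_0-\Theta_*\|_2 .
\end{equation}

{\bf Step 2.} We pass to $L^\infty$ by the standard iteration based on Nash's inequality \cite{Nash},
\[
\|f\|_2^{2+4/d}\le c\|\Grad f\|_2^2\|f\|_1^{4/d},\quad f\in W^{1,2}_0(\Omega).
\]
Fix $t\ge1$ and set
\[
k=\alpha\max_{[t-1,t]}|\av{\Theta^2}|,\qquad z=[\Theta^2-k]^+,\qquad y_p=\av{z^p}.
\]
By Lemma \ref{Lw}(i), the functions $y_p$ are non--increasing on $[t-1,t]$, and $y_{2p}'\le-2\kappa\|\Grad z^p\|_2^2$ for $p\ge2$. Nash's inequality for $f=z^p$ gives $y_p^{4/d}y_{2p}'\le-c^{-1}y_{2p}^{1+2/d}$; whence
\[
\|z(s+h)\|_{2p}\le(c/h)^{d/(4p)}\|z(s)\|_p,\qquad t-1\le s<s+h\le t .
\]
Iterating with $p=2^j$, $h=2^{-j}$, $j\ge1$, we get $\|z(t)\|_\infty\le c\|\Theta^2(t-1)\|_2$. The same argument applies to $-\Theta^2$. Together with \eqref{B3}, this proves \eqref{B1} and the first part of \eqref{B2}.

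\medskip
{\bf Step 3.} Since $\av{\Grad G\cdot\vu}=0$, we have
\[
|\av{\Theta\Grad G\cdot\vu}|\le f\|\vu\|_2,\qquad f=\gamma M\|\Grad G\|_2+\|\Grad G\|_\infty\|\Theta^2\|_2 .
\]
The choice $\psi=e^{\mu\lambda_1t}$ in \eqref{w2}, with the inequalities of Poincar\'e and Young, yields
\[
\|\vu(\tau)\|_2^2\le e^{-\mu\lambda_1\tau}\|\vu_0\|_2^2+\frac1{\mu\lambda_1}\int_0^\tau e^{-\mu\lambda_1(\tau-t)}f^2(t)\dt .
\]
The second part of \eqref{B2} now follows from \eqref{B3}.
\end{proof}

The next statement extends \cite[Theorem 4.1]{FRS} to all $\alpha>0$, with the initial temperatures bounded only in $L^2$. For solutions defined on the whole line, \eqref{w2} is understood with $\psi\in C^1_c(R)$ and integration over $R$.

\begin{mdframed}[style=MyFrame]
\begin{Corollary}[{\bf Asymptotic compactness}]\label{CB}
Let $\alpha>0$. Let $(\vu_n,\Theta_n)$ be weak solutions of the OB system on $[T_n,\infty)$, $T_n\to-\infty$, with initial data bounded in $L^2\times L^2$. Then, for a subsequence,
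\[
\vu_n\to\vu\ \mbox{in }C_{\rm weak,loc}(R;L^2_\sigma),\qquad\Theta_n\to\Theta\ \mbox{in }C_{\rm loc}(R;L^2(\Omega)),
\]
where $(\vu,\Theta)$ is a weak solution on $R\times\Omega$, and $\Theta(t)\in\mK$, $\|\vu(t)\|_2\le\mathcal{E}_\infty$ for all $t\in R$.
\end{Corollary}
\end{mdframed}

\begin{proof}
On compact time intervals, Theorem \ref{TB1}, \eqref{w2}, and \eqref{w4} bound $\Theta_n$ in $L^\infty_{t,x}\cap L^2_tW^{1,2}_x$ and $\vu_n$ in $L^\infty_tL^2_x\cap L^2_tW^{1,2}_x$. By the Aubin--Lions lemma and the equations, a subsequence converges in $L^2_{t,x}$ and in $C_{\rm weak}L^2$. The limit is a weak solution, and it inherits the bounds.

By \eqref{w4}, the functions $\|\Theta_n(t)-\Lambda\vtB\|_E^2-ct$ are non--increasing for a suitable $c$. They converge a.e. to a continuous function, hence locally uniformly. This upgrades the convergence of $\Theta_n$ to $C_{\rm loc}(R;L^2(\Omega))$.
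\end{proof}

This is the only input needed in \cite[Sections 4, 5]{FRS} to construct the trajectory attractor and the stationary statistical solutions. Both therefore exist for any $\alpha>0$.

\section{The minimal attracting set}
\label{M}

No estimate that is independent of the velocity can locate the temperature at large times better than Theorem \ref{TB1}.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Minimality of $\mK$}]\label{TM}
Let $\Omega$, $\vtB$, $\kappa>0$, and $\alpha>0$ be given. There is a solenoidal field $\vu\in C^\infty([0,\infty)\times\Omega;R^d)$, compactly supported in $\Omega$ on bounded time intervals, with the following property. For any $\Theta_0\in L^\infty(\Omega)$, the set of $L^2$--limit points of $\Theta(t)$ as $t\to\infty$ is exactly $\mK$.
\end{Theorem}
\end{mdframed}

Subtracting a constant, we assume in the proof that $\Theta_*=0$, $\vt^\pm=\pm M$. The idea that fast stirring projects the solution onto the first integrals of the flow is well known, cf. Berestycki, Hamel, and Nadirashvili \cite{BHN}, Constantin et al. \cite{CKRZ}. We prove the version we need.

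\subsection{Controls and vortices}

A \emph{control of length $\tau$} in an open set $V\subset\Omega$ is a solenoidal field $\vu\in C^\infty_c((0,\tau)\times V;R^d)$. Let $S_\vu(\tau)Z$ be the value at time $\tau$ of the temperature starting from $Z$. Let $S^0_\vu(\tau)Z$ be the same quantity for zero boundary datum. By \eqref{w5}, the linear part $S^0_\vu(\tau)$ of the affine map $S_\vu(\tau)$ is a contraction in $\|\cdot\|_E$.

For $Z,Y\in L^\infty(\Omega)$, we write $Z\leadsto Y$ if $S_{\vu_k}(\tau_k)Z\to Y$ in $L^2$ for some controls $\vu_k$ in $\Omega$ of lengths $\tau_k\to0$. This relation is transitive, by the contraction property.

\emph{Weak convergence is enough in this definition.} Indeed $S^0_0(h)$ is compact for $h>0$, being conjugate to the self--adjoint semigroup of the Dirichlet form on $W^{1,2}_0(\Omega)$. Appending a rest period $h$ thus turns weak convergence to $Y$ into strong convergence to $S_0(h)Y$, and $S_0(h)Y\to Y$ as $h\to0$.

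By Theorem \ref{UT2}, all states reached from $Z$ lie in a fixed ball of $L^\infty$, where the weak $L^2$--topology is metrizable. Hence the set $\{Y\ |\ Z\leadsto Y\}$ is weakly closed.

Let $B\Subset\Omega$ be a ball with centre $y$ and radius $r$, and let $J$ be the generator of rotations in a coordinate plane. The associated \emph{vortex} is
\[
\vc{v}_B(x)=\omega\Big(\frac{|x-y|}{r}\Big)J(x-y),\qquad\omega(s)=e^{-1/(1-s^2)}\ \mbox{for }s<1,\quad\omega(s)=0\ \mbox{for }s\ge1 .
\]
Let $\Phi_s$ be its flow. Let $P$ be the orthogonal projection in $L^2$ that averages over the circular streamlines in $B$ and acts as the identity outside $B$. Expanding in a Fourier series in the angle and using $\omega'<0$ on $(0,1)$, we deduce from the Riemann--Lebesgue lemma that
\begin{equation}\label{M1}
Z\circ\Phi_s\to PZ\ \mbox{weakly in }L^2\mbox{ as }|s|\to\infty .
\end{equation}
Next, suppose the drift is $b(t)\vc{v}_B$, with $b\ge0$ and $\int_t^{t+h}b=s$. Given $\varphi\in C^\infty_c(\Omega)$, we use in \eqref{w1} the test function transported by the drift and equal to $\varphi$ at time $t+h$. We get
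\begin{equation}\label{M2}
\big|\av{\Theta(t+h)\varphi}-\av{\Theta(t)\,\varphi\circ\Phi_s}\big|\le c(\varphi,s,B)\,\kappa h\sup|\Theta| .
\end{equation}
If $\varphi$ is supported in $B$, the drift outside $B$ plays no role in \eqref{M2}.

\subsection{Bringing a parcel to the wall temperature}

For a measurable set $A\subset\Omega$ and $g\in R$, let $Y=R_{A,g}Z$ be the unique function such that
\[
Y=Z\ \mbox{in }\Omega\setminus A,\qquad Y+\alpha\av{Y}=g\ \mbox{in }A .
\]
Its value in $A$ is $(g-\alpha\av{Z1_{\Omega\setminus A}})/(1+\alpha\nu(A))$.

\begin{Lemma}\label{LM1}
$Z\leadsto R_{A,g}Z$ for any $Z\in L^\infty(\Omega)$, any measurable $A\subset\Omega$, and $g=\pm M$.
\end{Lemma}

\begin{proof}
Choose $x_0\in\partial\Omega$ with $\vtB(x_0)=g$, and let $r>0$. There is a connected open set $V\subset\Omega$ containing all points of $\Omega$ close enough to $x_0$, such that
\[
|\partial V|=0,\qquad\nu(V\triangle A)\le r,\qquad\Ov V\cap\partial\Omega\subset B_r(x_0).
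\]
To obtain it, we approximate $A$ by finitely many balls compactly contained in $\Omega$. We then join them by thin tubes to a small connected neighbourhood of $x_0$ in $\Omega$.

\medskip
{\bf Step 1.} We first consider zero boundary datum. Let $\mR(t)$ be the set of weak limits of $S^0_{\vu_k}(\tau_k)Z$, where $\vu_k$ are controls in $V$ and $\limsup\tau_k\le t$. We claim that
\begin{equation}\label{M3}
R_{V,0}Z\in\mR(0).
\end{equation}

The sets $\mR(t)$ are non--empty and weakly compact, and $\mR(t)=\bigcap_{h>0}\mR(t+h)$. If $Y\in\mR(t)$ and $\vu$ is a control of length $h$ in $V$, then $S^0_\vu(h)Y\in\mR(t+h)$. For any vortex with $B\Subset V$, relation \eqref{M2} with $h\to0$ then gives $Y\circ\Phi_{-s}\in\mR(t)$. By \eqref{M1}, $PY\in\mR(t)$.

Let $Y_t$ minimize $\|\cdot\|_E$ over $\mR(t)$, and set $e(t)=\|Y_t\|_E^2$. Since $\|PY\|_E^2=\|Y\|_E^2-\|Y-PY\|_2^2$, we have $PY_t=Y_t$ for all the above vortices. The function $e$ is non--increasing, hence differentiable a.e. At a point $t$ of differentiability, \eqref{w5} gives
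\[
2\kappa\int_0^h\|\Grad S^0_0(s)Y_t\|_2^2\,\D s=\|Y_t\|_E^2-\|S^0_0(h)Y_t\|_E^2\le e(t)-e(t+h)=O(h).
\]
Thus $\Lambda^{-1}S^0_0(s)Y_t$ is bounded in $W^{1,2}_0(\Omega)$ along a sequence $s\to0$, and so $\Lambda^{-1}Y_t\in W^{1,2}_0(\Omega)$.

The identity $PY_t=Y_t$ implies $J(x-y)\cdot\Grad Y_t=0$ a.e. in $B$. Varying $y$ and $J$, we find $\Grad Y_t=0$ in $V$. As $V$ is connected and reaches the boundary near $x_0$, we conclude that $\Lambda^{-1}Y_t=0$ in $V$.

Let $t\to0$ through points of differentiability. A weak limit $Y$ of $Y_t$ belongs to $\mR(0)$ and satisfies $\Lambda^{-1}Y=0$ in $V$. Testing \eqref{w1} by $\varphi\in C^\infty_c(\Omega\setminus\Ov V)$, we see that any element of $\mR(0)$ equals $Z$ outside $\Ov V$. This proves \eqref{M3}.

\medskip
{\bf Step 2.} Let $\chi$ be a smooth cut--off, $0\le\chi\le1$, supported in $B_{2r}(x_0)$ and equal to one on $B_r(x_0)$. By linearity,
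\[
S_\vu(\tau)Z=\frac g\gamma+S^0_\vu(\tau)\Big(Z-\frac g\gamma\Big)+W'(\tau)+W''(\tau).
\]
Here $W'$, $W''$ start from zero and have the boundary data $\chi(\vtB-g)$, $(1-\chi)(\vtB-g)$, respectively. By \eqref{U6},
\[
\|W'\|_\infty\le\gamma\sup_{\partial\Omega\cap B_{2r}(x_0)}|\vtB-g| .
\]
Multiplying $(1-\chi)(\vtB-g)$ by a cut--off supported in a thin boundary layer, we obtain an extension $\zeta$ that vanishes in $V$ and has arbitrarily small $L^2$--norm. For a control in $V$ we have $\vu\cdot\Grad\zeta=0$, and \eqref{w3} yields
\[
\|W''(\tau)-\Lambda\zeta\|_E^2\le\|\zeta\|_2^2+\kappa\tau\|\Grad\zeta\|_2^2 .
\]
Thus $W''(\tau)\to0$ in $L^2$ as $\tau\to0$, uniformly over the controls in $V$.

Now we apply \eqref{M3} to $Z-g/\gamma$, noting that $g/\gamma+R_{V,0}(Z-g/\gamma)=R_{V,g}Z$. Finally, we let $r\to0$. Then $W'\to0$ and $R_{V,g}Z\to R_{A,g}Z$ in $L^2$, and a diagonal argument completes the proof.
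\end{proof}

\subsection{The extremal cycle}

Let $A_1,\dots,A_n$ be a partition of $\Omega$ with $\nu(A_i)=1/n$. We heat the parcels one by one and then cool them in the reverse order, much as the displacer of a Stirling machine does:
\begin{equation}\label{M4}
\mathcal{C}=R_{A_1,-M}\circ\dots\circ R_{A_n,-M}\circ R_{A_n,M}\circ\dots\circ R_{A_1,M}.
\end{equation}
For $j=0,\dots,n$, we define
\begin{equation}\label{M5}
m_j=M\frac{2j-n}{n+\alpha},\qquad Z^j=\sum_{i\le j}(M-\alpha m_i)1_{A_i}+\sum_{i>j}(-M-\alpha m_{i-1})1_{A_i}.
\end{equation}

\begin{Lemma}\label{LM2}
We have $Z^j=R_{A_j,M}Z^{j-1}$ for $j=1,\dots,n$. Moreover, $\mathcal{C}^kZ\to Z^0$ uniformly as $k\to\infty$ for any $Z\in L^\infty(\Omega)$.
\end{Lemma}

\begin{proof}
Direct summation gives $\av{Z^0}=m_0$. Next,
\[
n\av{Z^j-Z^{j-1}}=2M-\alpha(m_j-m_{j-1})=n(m_j-m_{j-1}),
\]
so that $\av{Z^j}=m_j$ for all $j$. Hence $Z^j=R_{A_j,M}Z^{j-1}$ and $Z^{j-1}=R_{A_j,-M}Z^j$. In particular, $\mathcal{C}Z^0=Z^0$.

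The map $\mathcal{C}$ takes values in the finite--dimensional space $X$ of functions constant on each $A_i$. Its linear part $\mathcal{C}_0$ is a product of the operators $R_{A_i,0}$. These are orthogonal projections with respect to $\|\cdot\|_E$, as in the Gauss--Seidel method. If $\|\mathcal{C}_0Y\|_E=\|Y\|_E$, then $Y$ is fixed by all of them, so $\Lambda^{-1}Y=0$ and $Y=0$. Thus $\mathcal{C}_0$ is a strict contraction on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
{\bf Step 1.} We show that $Z\leadsto Y$ for any $Z\in L^\infty(\Omega)$ and $Y\in\mK$. By Lemmas \ref{LM1}, \ref{LM2}, we have $Z\leadsto Z^j$ for any $n$, any $j$, and any partition. It is therefore enough to approximate $Y$ weakly by such states.

Write $\av{Y}=M(2\sigma-1)$ with $\sigma\in[0,1]$, and consider the non--increasing function
\[
f(s)=\alpha M(1-2s)+M\,{\rm sgn}(\sigma-s),\quad 0<s<1 .
\]
The integral $\int_0^af$ equals $M\Psi(a)$ for $a\le\sigma$, and $\av{Y}+M\Psi(1-a)$ for $a\ge\sigma$. Applying \eqref{U4} to $A$ or to its complement, we get
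\begin{equation}\label{M6}
\av{Y1_A}\le\int_0^{\nu(A)}f\,\D s,\quad\mbox{with equality for }A=\Omega .
\end{equation}

For each $n$, choose a partition $\Omega_1,\dots,\Omega_n$ with $\nu(\Omega_i)=1/n$, so that $\frac1n\sum_i{\rm diam}\,\Omega_i\to0$. Let $y_i$ be the mean of $Y$ over $\Omega_i$, and $f_j$ the mean of $f$ over $(\frac{j-1}n,\frac jn)$. By \eqref{M6}, the vector $(y_i)$ is majorized by $(f_j)$. By the theorem of Hardy, Littlewood, and P\'olya \cite[Section 2.20]{HLP}, this means that $y_i=\sum_jD_{ij}f_j$ for a doubly stochastic matrix $(D_{ij})$.

Split $\Omega_i$ into sets $\Omega_{ij}$ with $\nu(\Omega_{ij})=D_{ij}/n$, and put $A_j=\bigcup_i\Omega_{ij}$. Then $\nu(A_j)=1/n$. The bounded functions $F_n=\sum_jf_j1_{A_j}$ have the same means over each $\Omega_i$ as $Y$, so $F_n\to Y$ weakly. By \eqref{M5}, $F_n-Z^{\lfloor n\sigma\rfloor}$ is bounded, and it is $O(1/n)$ outside one of the sets $A_j$. Hence $Z^{\lfloor n\sigma\rfloor}\to Y$ weakly.

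\medskip
{\bf Step 2.} Let $(Y_k)$ be a sequence every tail of which is $L^2$--dense in $\mK$. Starting from $\Theta_0=0$, we construct $\vu$ inductively. At stage $k$, we rest for a unit time and then steer the temperature to within $1/k$ of $Y_k$. The set of limit points of this solution contains $\mK$, and it is contained in $\mK$ by invariance. By \eqref{w5}, it does not depend on $\Theta_0$.
\end{proof}

\begin{Corollary}\label{CM}
For the drift from Theorem \ref{TM},
\[
\limsup_{t\to\infty}\ \sup_\Omega\Theta(t)=\Theta_*+\gamma M .
\]
In the class of all drifts, $C_\alpha$ is the least possible constant in \eqref{U7} for any domain and any non--constant boundary datum.
\end{Corollary}

\begin{proof}
In the normalization $\Theta_*=0$, the states $Z^1$ belong to $\mK$, because $0\leadsto Z^1$. Their value on $A_1$ is
\begin{equation}\label{M7}
M+\alpha M\frac{n-2}{n+\alpha}\to\gamma M\quad\mbox{as }n\to\infty .
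\end{equation}
Together with \eqref{B2}, this gives the first claim. Next, consider the compatible data
\begin{equation}\label{M8}
\Theta_0=\Lambda\big(\vt^++\eta\,(\vtB-\vt^+)\big),
\end{equation}
where $\eta$ is a smooth cut--off, $0\le\eta\le1$, equal to one on $\partial\Omega$ and supported in a thin boundary layer. As the layer shrinks, $\sup\Theta_0\to\vt^+/\gamma$. It remains to recall that $\Theta_*+\gamma M=\vt^+/\gamma+C_\alpha\,\osc\vtB$.
\end{proof}

\section{Optimality for the coupled system}
\label{O}

The drift in Theorem \ref{TM} solves \eqref{i1} only after a body force is added. Our last result shows that no force is needed to exhaust the bound \eqref{U7}. We set $Q=(0,1)^2$.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[{\bf Optimality of the constant}]\label{TO}
Let $\alpha>0$, $\ep>0$, $\vtB=1-2x_2$. There is $L>0$ such that the following holds for $\Omega=Q$ if $d=2$, and for $\Omega=Q\times(0,L)$ if $d=3$.

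There are a smooth compatible $\Theta_0$ and a solenoidal $\vU_0\in C^\infty_c(\Omega;R^d)$ such that, whenever
\[
\frac\mu\kappa+\frac{\|\Grad G\|_\infty}{\kappa^2}\le\frac1L,
\]
any weak solution of the OB system with the initial data $(\kappa\vU_0,\Theta_0)$ satisfies
\[
\sup_{(0,\infty)\times\Omega}\Theta\ge\sup_\Omega\Theta_0+(C_\alpha-\ep)\,\osc\vtB .
\]
\end{Theorem}
\end{mdframed}

The proof realizes the cycle \eqref{M4} by an exact solution of the Euler system. Regions packed with small fast vortices act as perfect heat conductors, and slowly turning discs serve as switches between them. Euler flows in which radial vortices are carried rigidly by a background flow are known, see Crouseilles and Faou \cite{CF}, and the locally radial rotating flows discussed by Enciso, Fern\'andez, and Ruiz \cite{EFR}.

\subsection{An Euler flow performing the extremal cycle}

\begin{Proposition}\label{PO}
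Let $\Omega=Q$, $\vtB=1-2x_2$, $\kappa=1$, $\ep>0$. There is a smooth solution $\vU$ of the incompressible Euler system on $R\times Q$, supported in a fixed compact subset of $Q$, such that the temperature with drift $\vU$ and $\Theta_0=1/\gamma$ satisfies $\sup_{(0,T)\times Q}\Theta>\gamma-\ep$ for some $T>0$.
\end{Proposition}

\begin{proof}
Here $M=1$, $\Theta_*=0$. Let $A_j=(\frac{j-1}n,\frac jn)\times(0,1)$. By Lemma \ref{LM2} and \eqref{M7}, we can fix $n$ and $k$ so that $R_{A_1,1}\mathcal{C}^k(1/\gamma)>\gamma-\ep$ on $A_1$. It suffices to reproduce this finite sequence of operations approximately in $L^2$.

The Euler system is invariant under $\vU\mapsto\tau^{-1}\vU(t/\tau,x)$, so we are free to choose the diffusivity. We take $\kappa=\rho^3$, where $\rho>0$ is a small parameter.

\medskip
{\bf Step 1 (conductors and switches).} Put $\xi_j=\frac{2j-1}{2n}$, $\theta=\frac{\pi}{16n}$, and
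\[
V_j=\Big(\frac{j-1}n+\rho,\frac jn-\rho\Big)\times(4\rho,1-4\rho),\qquad W_j=\big\{x\in Q\ \big|\ |x_1-\xi_j|<\rho\sin\theta\big\}.
\]
Let $D_1,\dots,D_{2n}$ be the discs of radius $\rho$ centred at $(\xi_\ell,2\rho)$ for $\ell\le n$, and at $(\xi_{2n+1-\ell},1-2\rho)$ for $\ell>n$. The discs cut each wire $W_j$ into a middle piece, attached to $V_j$, and two pieces touching the horizontal walls.

In $D_\ell$ we consider the diameter that rotates counterclockwise with unit angular speed and is vertical at the time $t_\ell=(\ell-\frac12)\frac\pi{2n}$. The \emph{bar} $\Sigma_\ell(t)$ consists of the points of $D_\ell$ at distance less than $\rho\sin\theta$ from this diameter. The set of \emph{conductors} is
\[
\Sigma(t)=\Sigma_0\cup\bigcup_{\ell=1}^{2n}\Sigma_\ell(t),\qquad\Sigma_0=\bigcup_j(V_j\cup W_j)\setminus\bigcup_\ell\Ov D_\ell .
\]

The $\ell$-th \emph{phase} is the interval $|t-t_\ell|\le4\theta$. These intervals tile $[0,\pi]$, and the configuration is $\pi$--periodic. A bar touches the wire only within $2\theta$ of its vertical position. Hence, during the $\ell$-th phase, all bars other than $\Sigma_\ell$ stay at distance at least $c(n)\rho$ from $\Sigma_0$. For $|t-t_\ell|\le\theta$, the bar $\Sigma_\ell(t)$ shares an arc with each of the two adjacent pieces of wire.

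Thus the successive phases connect $V_1,\dots,V_n$ to the wall $\vtB=1$, and then $V_n,\dots,V_1$ to the wall $\vtB=-1$. This is the order prescribed in \eqref{M4}.

\medskip
{\bf Step 2 (the velocity).} Let $\delta>0$. By Vitali's theorem, there are finitely many disjoint closed discs $B\subset\Sigma(0)$ of radius at most $\delta$, and functions $\chi_B\in C^\infty_c(B)$ radial about their centres, $0\le\chi_B\le1$, such that
\[
\Big\|\sum_B\chi_B-1_{\Sigma(0)}\Big\|_2\le\delta .
\]
The discs lying in a bar move with it, together with their functions $\chi_B$. The other discs are at rest.

Let $\vc{w}$ be a smooth field that is, in each $D_\ell$, a compactly supported circular flow with angular velocity in $[0,1]$, and that vanishes elsewhere. We choose the angular velocity equal to one on a concentric disc containing all the small discs of the bar. For $N>0$, we set
\[
\vU=\vc{w}+N\sum_B\vc{v}_{B(t)} .
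\]
In each $B(t)$, the function ${\rm curl}\,\vc{w}$ is constant, while ${\rm curl}\,\vc{v}_{B(t)}$ is radial and is carried rigidly by $\vc{w}$. Outside these discs, $\vU=\vc{w}$ is a steady circular flow. Hence ${\rm curl}\,\vU$ is transported by $\vU$, and $\vU$ solves the Euler system.

Fix a phase $I=[t',t'']$, in which $V_j$ is connected to the wall with temperature $g$. Let $Z$ be constant on each $A_i$, let $\Theta(t')=Z$, and put $Y=R_{A_j,g}Z$. We claim that
\begin{equation}\label{O1}
\lim_{\rho\to0}\ \limsup_{\delta\to0}\ \limsup_{N\to\infty}\|\Theta(t'')-Y\|_2=0 .
\end{equation}
The solution operators are contractions in $\|\cdot\|_E$, so the errors made in finitely many phases add up. Thus \eqref{O1} implies the proposition. Below, $c$ depends only on $n$, $\alpha$, and $Z$. By Theorem \ref{UT2}, $|\Theta|\le c$.

\medskip
{\bf Step 3 (energy estimates).} Let $z_i$ be the value of $\Lambda^{-1}Y$ on $A_i$, so that $z_j=g$. For $t\in I$, we define $\zeta(t,\cdot)$ on $\partial Q\cup\Sigma(t)$ as follows:
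\begin{itemize}
\item $\zeta=\vtB$ on $\partial Q$, and $\zeta$ equals the wall temperature on the pieces of wire touching a wall;
\item $\zeta=z_i$ on the component of $\Sigma_0$ containing $V_i$;
\item $\zeta=g$ on the active bar, and $\zeta=0$ on the other bars.
\end{itemize}
For $i\ne j$, we also define $\varphi_i=1$ on the component of $\Sigma_0$ containing $V_i$, and $\varphi_i=0$ on the rest of $\partial Q\cup\Sigma(t)$.

By Step 1, these functions are Lipschitz, with a constant $c$, in the metric $|t-s|+|x-y|/\rho$. We extend them to $I\times\Ov Q$ with the same bound and the same Lipschitz constant. The extensions do not depend on $\delta$ or $N$.

Each $f\in\{\zeta,\varphi_i\}$ satisfies $|f|+|\partial_tf|+\rho|\Grad f|\le c$. Moreover, $\Grad f=0$ on the small discs, and $\partial_tf=0$ outside a set of measure $c\rho$. Finally, $|\vc{w}|\le\rho$ and $\vc{w}$ is supported in a set of measure $c\rho^2$. Consequently,
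\begin{gather*}
\|\partial_tf\|_1+\|\vU\cdot\Grad f\|_1+\kappa\|\Grad f\|_2^2\le c\rho,\\
\|\Lambda\zeta-Y\|_2+\|\varphi_i-1_{A_i}\|_2\le c\sqrt\rho .
\end{gather*}
Let $\mT=\Lambda^{-1}\Theta-\zeta$ and $\mathcal{E}(t)=\|\Theta-\Lambda\zeta\|_E^2$. The balance \eqref{w3} gives
\begin{equation}\label{O2}
\mathcal{E}(t'')\le\mathcal{E}(t)+c\rho\ \mbox{ for }t\in I,\qquad\kappa\int_I\big(\|\Grad\mT\|_2^2+\|\Grad\Theta\|_2^2\big)\dt\le c .
\end{equation}
Testing \eqref{w1} by $\varphi_i$, we see that $\av{\Theta\varphi_i}$ varies by at most $c\sqrt\rho$ over $I$. As $Y=Z$ on $A_i$, we conclude that
\begin{equation}\label{O3}
\big|\av{(\Theta-\Lambda\zeta)(t)\,1_{A_i}}\big|\le c\sqrt\rho\quad\mbox{for }t\in I,\ i\ne j .
\end{equation}

{\bf Step 4 (the limit $N\to\infty$).} Fix $\rho$ and $\delta$. Let $I'\subset I$ be the concentric interval of length $2\theta$. We show that, for each small disc $B$,
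\begin{equation}\label{O4}
\int_{I'}|\av{\chi_B\Grad\Theta}|^2\dt\to0\quad\mbox{as }N\to\infty .
\end{equation}
In the frame moving rigidly with $B$, the temperature solves \eqref{i2} in $B$ with the drift $N\vc{v}_B$. Let $\varphi$ be a component of $\Grad\chi_B$; then $P\varphi=0$. For fixed $s>0$ and large $N$, relation \eqref{M2} yields
\[
|\av{\Theta(t)\varphi}|\le\|\Theta(t-s/N)\|_{W^{1,2}(B)}\,\|\varphi\circ\Phi_s\|_{W^{1,2}(B)^*}+\frac{c(\varphi,s,B)}{N},\quad t\in I'.
\]
The first factor is bounded in $L^2(I')$, uniformly in $N$, by \eqref{O2}. The second tends to zero as $s\to\infty$, by \eqref{M1} and Rellich's theorem. Letting first $N\to\infty$ and then $s\to\infty$, we obtain \eqref{O4}.

\medskip
{\bf Step 5 (the limit $\delta\to0$).} Recall that $\Grad\mT=\Grad\Theta$ on the small discs. By \eqref{O2} and \eqref{O4}, for $N\ge N(\rho,\delta)$ there is $t_*\in I'$ such that $\mT(t_*)\in W^{1,2}_0(Q)$ and
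\[
\|\Grad\mT(t_*)\|_2\le c(\rho),\qquad\sum_B|\av{\chi_B\Grad\mT(t_*)}|\le\delta .
\]
Consider any sequence $\delta\to0$, $N\ge N(\rho,\delta)$. For a subsequence, $t_*\to t_\infty\in I'$, and $\mT(t_*)\to\mT_\infty$ weakly in $W^{1,2}_0(Q)$ and strongly in $L^2(Q)$. For smooth $\psi$, denoting by $x_B$ the centre of $B(t_*)$, we have
\[
\av{1_{\Sigma(t_*)}\psi\Grad\mT(t_*)}=\sum_B\psi(x_B)\av{\chi_B\Grad\mT(t_*)}+O(\delta)\to0 .
\]
Hence $\Grad\mT_\infty=0$ in $\Sigma(t_\infty)$. In particular, $\mT_\infty$ equals a constant $c_i$ on each $V_i$, $|c_i|\le c$. The active bar joins $V_j$ to the wall through arcs of positive length, so $c_j=0$. Therefore
\[
\Big\|\mT_\infty-\sum_{i\ne j}c_i1_{A_i}\Big\|_2\le c\sqrt\rho,
\]
and \eqref{O3} implies
\[
\mathcal{E}(t_*)=\av{(\Theta-\Lambda\zeta)\mT}(t_*)\le c\sqrt\rho+o(1).
\]
By \eqref{O2}, the same bound holds for $\mathcal{E}(t'')$. This proves \eqref{O1}.
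\end{proof}

\subsection{Proof of Theorem \ref{TO}}

Rescaling time and velocity, we may assume $\kappa=1$. Let $\vU$, $T$ be given by Proposition \ref{PO}, and let $p$ be the associated pressure.

We treat $d=3$. The case $d=2$ is obtained by omitting the variable $x_3$ and the cut--off $\chi_L$ below. All norms are normalized by $|\Omega|$, and the constants do not depend on $L$.

Let $\chi_L\in C^\infty_c(0,L)$ equal one on $[1,L-1]$, with $\chi_L$ and $\chi_L'$ bounded uniformly in $L$. The field $\vU_L=\chi_L(x_3)(\vU,0)$ is solenoidal and compactly supported in $\Omega$. It satisfies
\[
\partial_t\vU_L+\vU_L\cdot\Grad\vU_L+\Grad(\chi_Lp)=\vc{r}_L,\qquad\|\vc{r}_L\|_2^2\le c/L\ \mbox{ on }[0,T].
\]
We take $\vU_0=\vU_L(0)$. We define $\Theta_0$ by \eqref{M8}, with a layer of width $1/L$. Then $\Theta_0$ is bounded uniformly in $L$, and $\|\Theta_0-1/\gamma\|_2\to0$, $\sup\Theta_0\to1/\gamma$ as $L\to\infty$.

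Suppose the conclusion fails for all large integers $L$. Then there are weak solutions $(\vu_L,\Theta_L)$, with $\mu_L+\|\Grad G_L\|_\infty\le1/L$, such that
\begin{equation}\label{O5}
\limsup_{L\to\infty}\ \sup_{(0,T)\times\Omega}\Theta_L\le\frac1\gamma+2(C_\alpha-\ep)=\gamma-2\ep .
\end{equation}
By Theorem \ref{UT2}, the functions $\Theta_L$ are uniformly bounded. Combining \eqref{w2} with the momentum equation tested by $\vU_L$, we get the relative energy inequality
\begin{align*}
\frac12\|(\vu_L-\vU_L)(\tau)\|_2^2\le{}&\int_0^\tau\Big(\|\Grad\vU_L\|_\infty\|\vu_L-\vU_L\|_2^2+\frac{\mu_L}4\|\Grad\vU_L\|_2^2\Big)\dt\\
&+\int_0^\tau\big(\|\vc{r}_L\|_2+\|\Theta_L\Grad G_L\|_2\big)\|\vu_L-\vU_L\|_2\dt .
\end{align*}
By Gronwall's lemma, $\|\vu_L-(\vU,0)\|_2\to0$ uniformly on $[0,T]$. Estimate \eqref{w4} then bounds $\int_0^T\|\Grad\Theta_L\|_2^2\dt$.

The averages $\Ov\Theta_L=\frac1L\int_0^L\Theta_L\,\D x_3$ are thus bounded in $L^\infty((0,T)\times Q)\cap L^2(0,T;W^{1,2}(Q))$. They satisfy the non--local boundary condition on $\partial Q$. We use $\chi_L(x_3)\varphi(t,x_1,x_2)$ as a test function in \eqref{w1}. The terms containing $\chi_L'$ or $1-\chi_L$ are $O(L^{-1/2})$. Hence any weak-$(*)$ limit of $\Ov\Theta_L$ is the temperature in $Q$ with drift $\vU$ and initial value $1/\gamma$. Its supremum exceeds $\gamma-\ep$ by Proposition \ref{PO}, which contradicts \eqref{O5}. \qed

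\begin{Remark}
Theorem \ref{TO} concerns the supremum over all times, and it uses small Prandtl numbers $\mu/\kappa$. The asymptotic bound \eqref{B1} is shown to be optimal in the class of all drifts. We do not know whether solutions of the unforced system can approach the value $\Theta_*+\gamma M$ as $t\to\infty$.
\end{Remark}

\end{document}
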